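\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\FL}{\mathrm{FL}}
\DeclareMathOperator{\clamp}{clamp}

\title{Tight Bounds for Move Structure Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A move structure stores a permutation $\pi$ that translates each of $r$ intervals, and splits some of them so that every query scans at most $d$ further intervals. The best linear-time construction, by Brown, Sanaullah, Zhang, and Langmead, uses up to $4r/(d-1)$ splits for odd $d\ge3$ and balances both $\pi$ and $\pi^{-1}$. We determine the worst-case number of splits exactly, for all $r\ge2$ and $d\ge1$: it is $\floor{(r-2)/d}$ for one direction and twice that for both. The upper bound is existential, but a new deterministic $O(r)$-time algorithm comes close to it. For $d\ge2$ and any fixed $\varepsilon\in(0,1/2]$, it uses at most $r/(d-1-\varepsilon)$ splits per direction. For $d=1$ it uses fewer than $3r$, which gives linear-size move structures whose queries need a single comparison. The sorting permutation that earlier constructions take as input can be omitted if expected time suffices. For $d\ge2$, one direction can also be balanced in $O(\log^2 r)$ parallel time with $O(r)$ work.
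\end{abstract}

\section{Introduction}

The \emph{move structure} of Nishimoto and Tabei~\cite{NT} stores a permutation $\pi$ of $[0,n)$ that acts as a translation on each of $r$ intervals. A query takes a position with the index of its interval, and returns the same information for the image of that position. The new index is found by following a stored pointer and scanning forward. \emph{Balancing} splits intervals until no scan advances more than $d$ steps. Every split adds a row to the structure, so a construction is judged by its running time and by the number of splits it needs for a given $d$.

The main application is text indexing with the Burrows--Wheeler transform (BWT)~\cite{BW}. Indexes for repetitive collections repeatedly apply permutations that have about one interval per BWT run~\cite{GNP}, and several current indexes store these permutations as move structures~\cite{BFN,FN}.

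Brown, Gagie, and Rossi~\cite{BGR}, generalizing~\cite{NT}, showed that $2r/(d-1)$ splits suffice for odd $d\ge3$. Such splits can be found in $O(r\log r)$ time~\cite{BFN}. Brown, Sanaullah, Zhang, and Langmead~\cite{BSZL} reduced the time to $O(r)$. Their algorithm balances $\pi$ and $\pi^{-1}$ together and guarantees at most $4r/(d-1)$ splits, even if only one direction is wanted. It is sequential, and it requires the sorted order of the images of the intervals as input.

In this paper, we find the exact worst-case trade-off between $d$ and the number of splits, and we give a linear-time construction that nearly attains it (Table~\ref{tab}). Up to an arbitrarily small loss, the construction improves the guarantee of~\cite{BSZL} by a factor of four for one direction and two for both. Its bound is within a factor $1+O(1/d)$ of $r/d$ per direction. It also covers $d=1$, the smallest value for which the size can be bounded in terms of $r$. We further show how to do without the sorted order and how to balance in parallel. We do not know how to attain the exact optimum in linear time.

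\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
 & Scan bound & One direction & Both directions & Time\\
\midrule
\cite{NT,BGR,BFN} & odd $d\ge3$ & $2r/(d-1)$ & -- & $O(r\log r)$\\
\cite{BSZL} & odd $d\ge3$ & $4r/(d-1)$ & $4r/(d-1)$ & $O(r)$\\
\midrule
Theorem~\ref{thm:linear} & $d\ge2$ & $r/(d-1-\varepsilon)$ & $2r/(d-1-\varepsilon)$ & $O(r)$\\
Theorem~\ref{thm:linear} & $d=1$ & $3r$ & $6r$ & $O(r)$\\
Theorem~\ref{thm:exact} (exact) & $d\ge1$ & $\floor{(r-2)/d}$ & $2\floor{(r-2)/d}$ & existence only\\
\bottomrule
\end{tabular}
\caption{Worst-case bounds on the number of splits.}
\label{tab}
\end{table}

\section{Preliminaries}

\subsection{Notation}

Intervals consist of integers unless we call them real. A \emph{window} is a set of consecutive integers in $[0,n]$, and it \emph{avoids} a set if it is disjoint from that set. A \emph{mass function} is a map $\mu:[0,n)\to\mathbb R_{\ge0}$. We write $\mu(Y)=\sum_{y\in Y}\mu(y)$ and $\|\mu\|=\mu([0,n))$, and we store $\mu$ as the sorted list of its nonzero entries. For $u\le v$, let $\clamp_{u,v}(z)=\min(v,\max(u,z))$. We use a word RAM with $\Theta(\log n)$-bit words and unit-cost arithmetic, including division. Space is counted in words.

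\subsection{Move Structure}

We follow the notation of~\cite{BSZL}. Let $0=P[0]<\dots<P[r]=n$ delimit the maximal \emph{input intervals} $I[j]=[P[j],P[j+1])$ on which $\pi$ is a translation. With $P_\pi[j]=\pi(P[j])$, we have
\[
\pi(x)=x-P[j]+P_\pi[j]\qquad(x\in I[j]).
\]
The images of the input intervals are the \emph{output intervals}, delimited by $0=Q[0]<\dots<Q[r]=n$. The \emph{sorting permutation} $\tau$ satisfies $Q[\tau(j)]=P_\pi[j]$. We also treat $P$ and $Q$ as sets, and put $P^*=P\setminus\{0,n\}$. Exchanging $P$ with $Q$ and $\tau$ with $\tau^{-1}$ describes $\pi^{-1}$. None of our upper bounds uses the maximality of the intervals.

The move structure stores $P$, $P_\pi$, and the index $P_{\rm r}[j]$ of the input interval containing $P_\pi[j]$. Given $x$ and $j$ with $x\in I[j]$, a \emph{move query} computes $\pi(x)$ and scans $P$ from index $P_{\rm r}[j]$ until it reaches the interval containing $\pi(x)$.

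\subsubsection{Balancing}

A \emph{split set} is a set $X\subseteq[0,n)\setminus P$. Splitting at $X$ gives $r+|X|$ intervals, whose input and output boundaries are
\[
P_X=P\cup X,\qquad Q_X=Q\cup\pi(X).
\]
The windows avoiding $Q_X$ are exactly the images under $\pi$ of the windows avoiding $P_X$.

\begin{definition}
A split set $X$ is \emph{forward $d$-balanced} if every window avoiding $Q_X$ contains at most $d$ points of $P_X$. It is \emph{backward $d$-balanced} if every window avoiding $P_X$ contains at most $d$ points of $Q_X$. It is \emph{bidirectionally $d$-balanced} if both conditions hold.
\end{definition}

Forward balance says precisely that, after splitting, every scan for $\pi$ advances at most $d$ steps. Backward balance says the same for $\pi^{-1}$. The parameter $\alpha$ of~\cite{BGR,BSZL} corresponds to $d=2\alpha-1$. When $d=1$, the scan reduces to one comparison of $\pi(x)$ with the next boundary. The value $d=0$ forces $P_X=Q_X$, so the cyclic shift, which has $r=2$, would need $n$ intervals.

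\subsubsection{Construction}

The constructions of~\cite{NT,BFN,BSZL} repeatedly split an interval that violates the balance condition. In~\cite{BSZL} the splits are counted by a potential argument that Gagie~\cite{Gagie} credits to Alhadi. The following is the result we improve; our proofs do not use it.

\begin{theorem}[Brown, Sanaullah, Zhang, and Langmead~\cite{BSZL}]
Fix an integer $\alpha\ge2$. From $P$, $P_\pi$, and $\tau$, a bidirectionally $(2\alpha-1)$-balanced split set of size at most $2r/(\alpha-1)$ can be computed in $O(r)$ time and space.
\end{theorem}

Length capping~\cite{BL} also takes $O(r)$ time, but it makes the scan constant only on average. Whichever method chooses the splits, the remaining work is routine.

\begin{lemma}\label{lem:build}
Given $P$, $P_\pi$, $\tau$, and a sorted split set $X$, we can compute in $O(r+|X|)$ time and space the sorted sets $P_X$ and $Q_X$, links between each interval and its image, and the resulting move structures for $\pi$ and $\pi^{-1}$.
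\end{lemma}
\begin{proof}
Merge $X$ with $P$. Listing the images of the pieces of $I[\tau^{-1}(0)],\dots,I[\tau^{-1}(r-1)]$ gives $Q_X$ in sorted order, together with the links. Merging $P_X$ with $Q_X$ gives the scan pointers for both directions.
\end{proof}

\subsubsection{RLBWT Permutations}

The permutation $\LF$ sends each position of a BWT to its position after the symbols are stably sorted, and $\FL$ is its inverse. Each run of equal symbols is translated by $\LF$. The run-length encoded BWT (RLBWT) lists the $r$ runs. We assume that its symbols are integers bounded by $r^{O(1)}$. Then a radix sort of the runs and prefix sums of their lengths give $P$, $P_\pi$, and $\tau$ for $\LF$ in $O(r)$ time, with one interval per run (see~\cite{NT}).

\section{Optimal-Size Move Structure Balancing}

We first balance one direction by choosing all splits at once as a fixed point. We then show that solutions for the two directions can always be combined without additional splits. A single family of permutations matches both bounds.

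\subsection{Balancing One Direction}

We would like an output boundary at every $(d+1)$-th input boundary. This requirement is circular, because every new output boundary creates an input boundary. We resolve it with Brouwer's theorem~\cite{Brouwer}: every continuous map from a closed real cube to itself has a fixed point.

\begin{lemma}\label{lem:brouwer}
For $r\ge2$ and $d\ge1$, every permutation with $r$ input intervals has a forward $d$-balanced split set of size at most $s=\floor{(r-2)/d}$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the real interval from $0$ to $n$. Define a continuous map $g:\Omega\to\Omega$ by setting $g(0)=0$ and $g(y)=\pi^{-1}(y-1)+1$ for $y=1,\dots,n$, and interpolating linearly. If $y\in[0,n]\setminus Q$, then $g(y)=\pi^{-1}(y)$ and $g(y+1)=\pi^{-1}(y)+1$. Hence
\begin{equation}\label{eq:g}
\floor{g(t)}=\pi^{-1}(\floor t)\qquad\text{for all $t\in\Omega$ with $\floor t\notin Q$.}
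\end{equation}

For $w\in\Omega^s$, let $M(w)$ be the sorted list, with repetitions, of the points of $P^*$ and the values $g(w_1),\dots,g(w_s)$. Its length is $N=r-1+s$. Since $ds\le r-2<d(s+1)$,
\[
(d+1)s\le N<(d+1)(s+1).
\]
Define $\Phi:\Omega^s\to\Omega^s$ by letting $\Phi(w)_i$ be the entry of rank $(d+1)i$ in $M(w)$, with ranks starting at one. Order statistics are continuous, so $\Phi$ has a fixed point $w$. (For $s=0$, take the empty tuple.) Put
\[
X=\pi^{-1}\bigl(\{\floor{w_1},\dots,\floor{w_s}\}\setminus Q\bigr).
\]
Then $X$ is a split set of size at most $s$, and every $\floor{w_i}$ lies in $Q_X$. By~\eqref{eq:g}, every point of $P^*\cup X$ is the floor of an entry of $M(w)$.

Suppose that a window $Y$ avoids $Q_X$ and contains $d+1$ points of $P_X$. None of them is $0$ or $n$, so at least $d+1$ entries of $M(w)$ have their floor in $Y$. The entries with this property have consecutive ranks, so one of them has rank $(d+1)i$ for some $1\le i\le s$. That entry equals $w_i$. Thus $\floor{w_i}\in Y\cap Q_X$, a contradiction.
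\end{proof}

\subsection{Balancing Both Directions}

Let $d\ge1$, let $X^+$ be forward $d$-balanced, and let $X^-$ be backward $d$-balanced. Their union need not be balanced, since $X^+$ adds output boundaries that $X^-$ did not account for. However, if such a boundary shares the interior of an input interval with another output boundary, then that other boundary separates the same input boundaries. We discard splits that are redundant in this way, making sure that their substitutes survive.

\begin{definition}
For $S^+\subseteq X^+$ and $S^-\subseteq X^-$, write $P^+=P\cup S^+$ and $Q^-=Q\cup\pi(S^-)$. A position $z$ is
\begin{itemize}
\item \emph{output-covered} if it lies in a window that avoids $P^+$ and contains either a point of $Q^-$, or a point of $\pi(X^+)$ smaller than $z$;
\item \emph{input-covered} if it lies in a window that avoids $Q^-$ and contains either a point of $P^+$, or a point of $X^-$ smaller than $z$.
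\end{itemize}
The pair $(S^+,S^-)$ is \emph{stable} if
\[
S^+=\{x\in X^+:\pi(x)\text{ is not output-covered}\},\qquad
S^-=\{x\in X^-:x\text{ is not input-covered}\}.
\]
\end{definition}

\begin{lemma}\label{lem:stable}
If $(S^+,S^-)$ is stable, then $X=S^+\cup S^-$ is bidirectionally $d$-balanced.
\end{lemma}
\begin{proof}
The definition is symmetric under inverting $\pi$, so it suffices to prove forward balance. Suppose that a window $Y$ avoids $Q_X$, and hence $Q^-$, but contains at least $d+1\ge2$ points of $P_X=P^+\cup S^-$.

If $Y$ avoided $P^+$, it would contain two points of $S^-$, and the larger would be input-covered. So $Y$ meets $P^+$. Every position of $Y$ is then input-covered, and $Y$ avoids $S^-$. Thus $Y$ contains at least $d+1$ points of $P^+$. Shrink $Y$ so that its endpoints are the first and last of these points.

Since $X^+$ is forward $d$-balanced and $Y$ avoids $Q$, the window $Y$ meets $\pi(X^+)$. Let $z$ be the smallest point of $Y\cap\pi(X^+)$. As $Y$ avoids $\pi(S^+)$, stability implies that $z$ is output-covered, by some window $Z$. This window contains $z$ and avoids both endpoints of $Y$, so $Z\subseteq Y$. But $Y$ contains no point of $Q^-$ and no point of $\pi(X^+)$ smaller than $z$, a contradiction.
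\end{proof}

Removing points from $S^+$ or adding points to $S^-$ makes more positions output-covered and fewer positions input-covered. This monotonicity lets us find a stable pair by the propagation method for Horn formulas~\cite{DG}.

\begin{lemma}\label{lem:merge}
Given $P$, $P_\pi$, $\tau$, and the sorted sets $X^+$ and $X^-$, we can compute a bidirectionally $d$-balanced set $X\subseteq X^+\cup X^-$ in $O(r+|X^+|+|X^-|)$ time and space.
\end{lemma}
\begin{proof}
Let $U=X^+\cup X^-$. By Lemma~\ref{lem:build}, we can list the points $z_1<\dots<z_N$ of $P_U\cup Q_U$ and link each point of $U$ to its image. Encode a pair $(S^+,S^-)$ by Boolean variables $A_i$, meaning $z_i\notin P^+$, and $B_i$, meaning $z_i\in Q^-$. Let the constant $C_i$ mean $z_i\in\pi(X^+)$. Reading out-of-range terms as false, define
\begin{align*}
L_i&=A_i\wedge\bigl(B_i\vee L_{i-1}\vee(A_{i-1}\wedge C_{i-1})\bigr),\\
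R_i&=A_i\wedge(B_i\vee R_{i+1}).
\end{align*}
These recurrences search left and right from $z_i$ for a covering point, and stop at any point of $P^+$. Hence $z_i$ is output-covered exactly when $L_i\vee R_i$ holds.

The same recurrences express that $z_i$ is input-covered if we replace $A_i$ by $\neg B_i$, $B_i$ by $\neg A_i$, and $\pi(X^+)$ by $X^-$. By De Morgan's laws, the statements ``$z_i$ is not input-covered'' are therefore computed from the unnegated variables $A_i$ and $B_i$ by an acyclic circuit of $O(N)$ binary AND and OR gates.

Stability adds two kinds of equations. For $z_i\in X^+$, the variable $A_i$ equals the output ``$\pi(z_i)$ is output-covered''. For $z_i\in\pi(X^-)$, the variable $B_i$ equals the output ``$\pi^{-1}(z_i)$ is not input-covered''. All other $A_i$ and $B_i$ are constants. We obtain a system of $O(N)$ equations without negations whose solutions encode the stable pairs.

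Start with all nonconstant variables and gates false. Whenever the right-hand side of an equation is true, set its left-hand side to true, and use a work list to recheck the equations in which it occurs. No true right-hand side ever becomes false, and each value changes at most once. The process therefore reaches a solution in $O(N)$ time. Lemma~\ref{lem:stable} completes the proof.
\end{proof}

\subsection{Lower Bound}

\begin{lemma}\label{lem:lower}
For $r\ge2$ and $n\ge2r(r+1)$, there is a permutation of $[0,n)$ with $r$ input intervals and the following property. For every $d\ge1$, each forward $d$-balanced split set has at least $\floor{(r-2)/d}$ points, and each bidirectionally $d$-balanced split set has at least $2\floor{(r-2)/d}$ points.
\end{lemma}
\begin{proof}
Let $m=r-1$. Set $\pi(x)=x+m$ for $x<n-m$, and $\pi(x)=n-1-x$ otherwise. Then
\[
P=\{0\}\cup[n-m,n],\qquad Q=[0,m]\cup\{n\},
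\]
and $\pi(X)=X+m$ for every split set $X$. We may assume that $|X|\le2r$. The range $[1,n-r]$ contains $2r+1$ disjoint windows of $r$ positions each, so one of them, say $[z,z+m]$, avoids $X$. Let $a$ and $a'$ be the numbers of points of $X$ to its left and right.

The window $(z+m,n)$ contains exactly $m+a'$ points of $P_X$ and $a'$ points of $Q_X$. Removing the latter leaves at most $a'+1$ windows that avoid $Q_X$ and together contain at least $m$ points of $P_X$. Forward balance thus implies $m\le d(a'+1)$, that is,
\[
a'\ge\lceil m/d\rceil-1=\floor{(r-2)/d}.
\]
Similarly, $(0,z+m)$ contains exactly $m+a$ points of $Q_X$ and $a$ points of $P_X$. Backward balance therefore implies the same bound on $a$.
\end{proof}

\subsection{Final Result}

\begin{theorem}\label{thm:exact}
Let $r\ge2$ and $d\ge1$. Over all permutations with $r$ input intervals, the worst-case number of splits needed for forward $d$-balance is exactly $\floor{(r-2)/d}$. For bidirectional $d$-balance it is exactly $2\floor{(r-2)/d}$.
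\end{theorem}
\begin{proof}
Lemma~\ref{lem:brouwer} gives the first upper bound. Applied to $\pi^{-1}$, it gives a set $W$ such that $\pi^{-1}(W)$ is backward $d$-balanced for $\pi$. Lemma~\ref{lem:merge} then gives the second upper bound. Lemma~\ref{lem:lower} gives both lower bounds.
\end{proof}

\section{Linear-Time Move Structure Balancing}

The proof of Lemma~\ref{lem:brouwer} does not give an efficient algorithm. Our algorithm instead solves a fractional version of the problem and rounds the solution. If one split is made for every $\Lambda$ input boundaries, then a boundary $p$ is responsible for $1/\Lambda$ of a boundary at $\pi^{-1}(p)$, for $1/\Lambda^2$ of one at $\pi^{-2}(p)$, and so on. We add up these contributions and represent later generations by sparser samples. Passing on geometrically shrinking samples is the idea behind the fractional cascading of Chazelle and Guibas~\cite{CG}.

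The empty split set suffices when $d\ge r-1$, so we assume $d\le r-2$. Until Section~\ref{sec:tau}, we also assume that $P$, $P_\pi$, and $\tau$ are given, and that $Q$ and $\tau^{-1}$ have been computed from them.

\subsection{Sparse Mass Functions}

There will be $O(\log r)$ generations, so we cannot afford to scan all intervals for each one.

\begin{lemma}\label{lem:pull}
After $O(r)$ preprocessing, the preimages under $\pi$ of any sorted list of $m$ positions, where $1\le m\le r$, can be listed in sorted order in $O(\sqrt{mr})$ time.
\end{lemma}
\begin{proof}
Divide the indices $[0,r)$ into blocks of $\ell=\Theta(\sqrt{r/m})$ consecutive indices. Merge the list with $Q[0],Q[\ell],Q[2\ell],\dots$, and search one block for each position. This finds its output interval $k$, its preimage, and the index $j=\tau^{-1}(k)$.

The positions with a given $j$ form a contiguous sublist whose preimages are already sorted. Store a pointer to this sublist in cell $j$ of a scratch array, and mark the block of $j$. Now scan the block marks and the cells of the marked blocks, concatenating the sublists and clearing the scratch space. The total time is $O(r/\ell+m\ell)=O(\sqrt{mr})$.
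\end{proof}

\begin{lemma}\label{lem:mass}
Fix a rational $\eta\in(0,1/2]$. Given an $O(\log r)$-bit rational $\Lambda$ with $3/2\le\Lambda\le r$, we can compute in $O(r)$ time and space a mass function $\mu$ such that
\begin{enumerate}
\item[(i)] $\mu(p)\ge1$ for every $p\in P^*$;
\item[(ii)] $\|\mu\|\le(r-1)\Lambda/(\Lambda-1)$;
\item[(iii)] $|\Lambda\mu(Z)-\mu(\pi(Z))|\le\eta$ for every window $Z$ avoiding $P$.
\end{enumerate}
The hidden constants depend only on $\eta$.
\end{lemma}
\begin{proof}
Let $\mu_0$ be the indicator function of $P^*$. For $k\ge1$, let $\delta_k$ be the largest number of the form $2^{-i}$, with $i$ an integer, that is at most $\eta/(\Lambda k(k+1))$. Define mass functions $\nu_k$ and $\mu_k$ by
\[
\nu_k([0,y])=\delta_k\floor{\frac{\mu_{k-1}([0,y])}{\Lambda\delta_k}},
\qquad \mu_k(x)=\nu_k(\pi(x)),
\]
and put $\mu=\sum_{k\ge0}\mu_k$. Property (i) is immediate, and (ii) follows from $\|\mu_k\|\le(r-1)\Lambda^{-k}$.

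If a window $Z$ avoids $P$, then $\mu_0(Z)=0$ and $\pi(Z)$ is a window. A window is the difference of two prefixes, and each prefix mass is rounded down by less than $\delta_k$. Hence
\[
|\Lambda\mu_k(Z)-\mu_{k-1}(\pi(Z))|\le\Lambda\delta_k\le\frac{\eta}{k(k+1)}.
\]
Summing over $k\ge1$ proves (iii).

Let $m_k$ be the number of nonzero entries of $\mu_k$. The support of $\nu_k$ is contained in that of $\mu_{k-1}$, so $m_k\le m_{k-1}\le r$. Every nonzero entry of $\mu_k$ is at least $\delta_k$, so also
\[
m_k\le\frac{\|\mu_k\|}{\delta_k}\le\frac{2k(k+1)}{\eta}\left(\frac23\right)^{k-1}r.
\]
Thus $\mu_k$ vanishes after $O(\log r)$ rounds. All masses are multiples of the last $\delta_k$ used and are at most $3r$, so they can be represented exactly in $O(\log r)$ bits.

Round $k$ computes $\nu_k$ by scanning $\mu_{k-1}$, and then computes $\mu_k$ by Lemma~\ref{lem:pull}. Together the rounds take $O(\sum_k\sqrt{m_kr})=O(r)$ time. Finally, we add the lists by merging them from the last to the first, in $O(\sum_k(k+1)m_k)=O(r)$ time.
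\end{proof}

\subsection{Balancing Algorithm}

\subsubsection{Scans of Two or More Steps}

For $d\ge2$, we split each input interval whenever its accumulated mass reaches a new integer.

\begin{lemma}\label{lem:two}
Fix a rational $\varepsilon\in(0,1/2]$. For every $d\ge2$, a forward $d$-balanced split set of size at most $(r-1)/(d-1-\varepsilon)$ can be computed in $O(r)$ time and space.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:mass} with $\eta=\varepsilon$ and $\Lambda=d-\varepsilon$. Put a position $x\in(P[j],P[j+1])$ in $X$ if
\[
\floor{\mu\bigl((P[j],x]\bigr)}>\floor{\mu\bigl((P[j],x)\bigr)}.
\]
One merge of $P$ with the list for $\mu$ computes $X$ in sorted order. By (i) and (ii),
\[
|X|\le\|\mu\|-(r-1)\le\frac{r-1}{\Lambda-1}.
\]

We claim that every window $Y\subseteq(0,n)$ satisfies
\begin{equation}\label{eq:count}
|Y\cap P_X|<\mu(Y)+1.
\end{equation}
Cut $Y$ just before each point of $P$. A piece $Y'$ that begins with a point $p\in P^*$ contains at most $1+\floor{\mu(Y'\setminus\{p\})}\le\mu(Y')$ points of $P_X$, by (i). Only the first piece $Y'$ can begin elsewhere. In that case it contains at most $\floor{a+\mu(Y')}-\floor a<\mu(Y')+1$ such points, where $a$ is the mass accumulated before it. Summing over the pieces proves~\eqref{eq:count}.

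Now let $Y$ be a window avoiding $Q_X$. Then $Y=\pi(Z)$ for a window $Z$ avoiding $P_X$. The accumulated mass reaches no new integer in $Z$, so $\mu(Z)<1$. By (iii), $\mu(Y)<\Lambda+\eta=d$. Inequality~\eqref{eq:count} gives $|Y\cap P_X|\le d$.
\end{proof}

\subsubsection{Scans of One Step}

For $d=1$, the preceding argument would need $\Lambda<1$, and the mass would diverge. We instead take $\Lambda=2$ and arrange that every second input boundary within an original output interval becomes an output boundary. To achieve this, we round the cumulative mass to a function that satisfies an exact recurrence with integer offsets.

\begin{lemma}\label{lem:one}
A forward $1$-balanced split set with fewer than $3r$ points can be computed in $O(r)$ time and space.
\end{lemma}
\begin{proof}
\emph{The recurrence.} Apply Lemma~\ref{lem:mass} with $\Lambda=2$ and $\eta=1/10$, and let $F(x)=\frac52\mu([0,x])$. Then $0\le F\le5(r-1)$, and $F(p)-F(p-1)\ge5/2$ for $p\in P^*$. Let $c_j$ be an integer nearest to $2F(P[j])-F(P_\pi[j])$. Property (iii) for the window $(P[j],x]$ gives
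\[
|2F(x)-F(\pi(x))-c_j|\le\tfrac14+\tfrac12=\tfrac34\qquad(x\in I[j]).
\]
Let $H:[0,n)\to\mathbb R$ be the solution of
\begin{equation}\label{eq:H}
H(x)=\tfrac12\bigl(H(\pi(x))+c_j\bigr)\qquad(x\in I[j]).
\end{equation}
It exists and is unique because the right-hand side is a contraction in the maximum norm. The last two displays imply $2\|H-F\|_\infty\le\|H-F\|_\infty+3/4$, so $\|H-F\|_\infty\le3/4$. The algorithm never evaluates $H$.

Put $h_j=\floor{F(P[j])-3/4}$ for $0\le j<r$, and $h_r=5r$. Then $h_0\ge-1$, $H(n-1)<h_r$, and $h_j\le H(P[j])$ for $j<r$. For $0<j<r$ we also have
\[
h_j>F(P[j])-\tfrac74\ge F(P[j]-1)+\tfrac34\ge H(P[j]-1).
\]
So the increment $H(x)-H(x-1)$ is positive for $x\in P^*$. For $x\notin P$, equation~\eqref{eq:H} shows that the increment at $\pi(x)$ is twice the increment at $x$. The smallest increment therefore cannot be negative. Hence $H$ is nondecreasing, and
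\begin{equation}\label{eq:levels}
h_j\le H(x)<h_{j+1}\qquad(x\in I[j]).
\end{equation}

\emph{The split set.} Let $G=\floor H$, and call $x\in(0,n)$ a \emph{rise} if $G(x)>G(x-1)$. By~\eqref{eq:levels}, every point of $P^*$ is a rise. Let $X$ consist of the other rises. Since $c_j$ is an integer,
\begin{equation}\label{eq:G}
G(x)=\floor{\bigl(G(\pi(x))+c_j\bigr)/2}\qquad(x\in I[j]).
\end{equation}
Suppose that a window avoiding $Q_X$ contains two rises $y<y'$. Then $G(y')\ge G(y-1)+2$. The window $[y-1,y']$ lies in one original output interval, so it is the translate of a window $[x-1,x']$ in one $I[j]$. By~\eqref{eq:G}, $G(x')>G(x-1)$. But $[x,x']$ avoids $P_X$ and so contains no rise. This contradiction shows that $X$ is forward $1$-balanced.

Let $t_j$ be the increase of $G$ from the first to the last position of $\pi(I[j])$. By~\eqref{eq:G}, the increase of $G$ within $I[j]$ is at most $(t_j+1)/2$. Since $G$ is nondecreasing and takes values in $[-1,5r-5]$, we have $\sum_jt_j<5r$. Thus $|X|<3r$.

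\emph{Computing the rises.} For each integer $i$, let $b_i$ be the first position with $H(b_i)\ge i$, or $n$ if there is none. The distinct values of this nondecreasing sequence form $P_X$. By~\eqref{eq:levels}, we know that $b_i=0$ for $i\le h_0$, that $b_i=n$ for $i\ge h_r$, and that $b_{h_j}=P[j]$. This leaves $O(r)$ unknown values.

Let $h_j<i<h_{j+1}$ and $i'=2i-c_j$. Then $P[j]\le b_i\le P[j+1]$. For $x\in I[j]$, equation~\eqref{eq:H} shows that $H(x)\ge i$ exactly when $\pi(x)\ge b_{i'}$. Therefore
\begin{equation}\label{eq:b}
b_i=\clamp_{P[j],P[j+1]}\bigl(b_{i'}+P[j]-P_\pi[j]\bigr).
\end{equation}

We claim that $b$ is the least integer solution of~\eqref{eq:b} with the known values above. Suppose that another such solution $\tilde b$ has $\tilde b_i<b_i$ for some $i$. Among the finitely many such indices, choose $i$ to maximize the positive number $i-H(\tilde b_i)$. The position $x=\tilde b_i$ lies in $I[j]$. Since $x<P[j+1]$, equation~\eqref{eq:b} gives $\tilde b_{i'}\le\pi(x)$. Hence
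\[
i'-H(\tilde b_{i'})\ge i'-H(\pi(x))=2\bigl(i-H(x)\bigr)>0.
\]
Thus $\tilde b_{i'}<b_{i'}$, and $i'$ contradicts the choice of $i$.

It remains to find the least solution. Each unknown index $i$ has one outgoing pointer, to $i'$, so following pointers leads to a known value or to a cycle. The cycles are disjoint and can be found in $O(r)$ time. Maps of the form $z\mapsto\clamp_{u,v}(z+t)$ are closed under composition, and two of them can be composed in constant time. The least fixed point of such a map is $v$ if $t>0$, and $u$ otherwise. For each cycle, compose its maps and assign the least fixed point to its starting index. Then evaluate~\eqref{eq:b} backward along the pointers. All maps are nondecreasing, so the result is the least solution.

The numbers $c_j$ and $h_j$ come from merging the list for $\mu$ with $P$ and with $Q$. The whole computation therefore takes $O(r)$ time and space.
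\end{proof}

\subsection{Recovering the Sorting Permutation}\label{sec:tau}

Brown and Langmead~\cite{BL} point to the cost of sorting $P_\pi$ as an obstacle to linear time for arbitrary permutations. Because the output intervals tile $[0,n)$, it is enough to match equal endpoints.

\begin{lemma}\label{lem:tau}
Given $P$ and $P_\pi$, we can compute $\tau$ in $O(r)$ expected time and $O(r)$ space. For every fixed integer $k\ge1$, we can also compute it deterministically in $O(r)$ time and $O(r+n^{1/k})$ space.
\end{lemma}
\begin{proof}
The output interval following $\pi(I[j])$, if there is one, starts at $e_j=P_\pi[j]+P[j+1]-P[j]$. Match each $e_j<n$ with the equal entry of $P_\pi$. Following these links from the entry $0$ visits the output intervals in order, which gives $\tau$.

For the first bound, use the dictionary of Fredman, Koml\'os, and Szemer\'edi~\cite{FKS}, which has linear space, linear expected construction time, and constant lookup time. For the second, use multiset discrimination~\cite{CP}. Write the $2r$ numbers with $k$ digits in base $O(n^{1/k})$, and refine their partition into groups one digit at a time. To split a group, clear only the table cells addressed by its members, distribute the members to those cells, and collect the nonempty cells by revisiting the members. This takes time linear in the size of the group and needs no initialized memory.
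\end{proof}

\subsection{Final Result}

\begin{theorem}\label{thm:linear}
Fix $\varepsilon\in(0,1/2]$. Let $s_1=3r$, and let $s_d=r/(d-1-\varepsilon)$ for $d\ge2$. Given $P$, $P_\pi$, $\tau$, and any integer $d\ge1$, we can construct each of the following deterministically in $O(r)$ time and space:
\begin{enumerate}
\item[(a)] a forward $d$-balanced move structure for $\pi$ with at most $r+s_d$ intervals;
\item[(b)] move structures for $\pi$ and $\pi^{-1}$ that share one bidirectionally $d$-balanced set of at most $r+2s_d$ intervals.
\end{enumerate}
The hidden constants depend only on $\varepsilon$. If $\tau$ is not given, the same structures can be built within either pair of bounds in Lemma~\ref{lem:tau}.
\end{theorem}
\begin{proof}
By decreasing $\varepsilon$, we may assume that it is rational. Lemmas~\ref{lem:two} and~\ref{lem:one} give a forward $d$-balanced set of at most $s_d=O(r)$ splits. Applying them to $\pi^{-1}$, and taking the preimages of the resulting splits, gives a backward $d$-balanced set with the same bound. Lemma~\ref{lem:merge} combines the two sets. Lemma~\ref{lem:build} supplies the sorted preimages and the final structures.
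\end{proof}

\begin{corollary}
Given $P$, $P_\pi$, and $\tau$, the structure of Theorem~\ref{thm:linear}(a) for $d\ge2$ can be built deterministically in $O(\log^2r)$ time and $O(r)$ work on a common CRCW PRAM.
\end{corollary}
\begin{proof}
Merging, compaction, and segmented prefix sums on $N$ items take $O(\log N)$ time and $O(N)$ work~\cite{JaJa}. In Lemma~\ref{lem:pull}, the searches within blocks are independent binary searches, and blocks are marked by concurrent writes of the same value. We concatenate the sublists by compacting the marked blocks and taking prefix sums of the sublist lengths in their cells. That lemma therefore takes $O(\log r)$ time and $O(\sqrt{mr})$ work. Lemma~\ref{lem:mass} consists of $O(\log r)$ such calls, prefix sums, and merges, with $O(r)$ total work. Lemmas~\ref{lem:two} and~\ref{lem:build} need only constantly many further merges, prefix sums, and rearrangements by $\tau$.
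\end{proof}

\section{One-Comparison LF and FL from RLBWT}

The RLBWT supplies the sorting permutation for $\LF$, so here no randomization is needed.

\begin{corollary}
From an RLBWT with $r$ runs, we can build deterministically in $O(r)$ time and space a move structure for $\LF$ with at most $4r$ intervals and one comparison per query. With at most $7r$ shared intervals, both $\LF$ and $\FL$ have this property.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:linear} with $d=1$.
\end{proof}

The bounds of Theorem~\ref{thm:exact} remain exact for $\LF$ when $r\ge6$ and the alphabet may have $r$ symbols. In Lemma~\ref{lem:lower}, take $n$ divisible by $m$ and replace the reversal by $\pi(n-m+i)=\rho(i)$, where $\rho$ is the cycle $(0,m-1,1,m-2,\dots)$ on $[0,m)$. For $m\ge5$ we never have $\rho(i+1)=\rho(i)+1$, so $P$, $Q$, and the proof are unchanged. Now $\pi$ is a single cycle, and it stably sorts the string whose symbol at position $x$ is $\min(\pi(x),m)$. That string has $r$ runs and a unique smallest symbol, so it is a BWT with $\LF=\pi$.

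\section{Conclusion}

In the worst case, scans of at most $d$ steps cost exactly $\floor{(r-2)/d}$ splits per direction. In linear time we achieve $r/(d-1-\varepsilon)$ splits for $d\ge2$, which essentially matches the optimum at the price of one more scan step, and $3r$ splits for $d=1$.

Two questions remain open. The first is whether the bound of Lemma~\ref{lem:brouwer} can be attained in linear time. By Lemma~\ref{lem:merge}, an algorithm for one direction would settle the bidirectional case as well. The second is whether $\tau$ can be recovered deterministically with both time and space $O(r)$.

\end{document}
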